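\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\co{\colon\thinspace}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Crossing changes and Hilbert's tenth problem]{Crossing changes, Delta moves, link homotopy, and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homotopy trivializing number of a link in $S^3$ is the least number of crossing changes needed to make the link homotopically trivial. It is also the smallest unlinking number in the link homotopy class. It has been determined for all links with at most four components.

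We prove that it is not computable. There are fixed integers $m$ and $N$ for which no algorithm decides whether an $m$--component link can be made homotopically trivial by $N$ crossing changes. The same holds with Delta moves in place of crossing changes.
\end{abstract}

\maketitle

\section{Introduction}

In 1954 Milnor~\cite{milnor} introduced link homotopy, the equivalence relation under which each component of a link may pass through itself but not through the others, and he classified links of at most three components. Levine~\cite{levine} treated four components. In 1990 Habegger and Lin~\cite{hl} gave an algorithm that decides whether any two links are link homotopic.

With the classification in hand, one can ask how far a given link is from being trivial. For isotopy this distance is the unlinking number. It is NP--hard to compute~\cite{mrst, kt}, and it is not known whether it can be computed at all. Link homotopy is governed by finitely generated nilpotent groups, so one might expect the corresponding distance to be calculable. We show here that it is not.

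\vskip.1in

\noindent{\bf The homotopy trivializing number.}
For an oriented link $L=L_1\cup\cdots\cup L_m$ in $S^3$, let $n_h(L)$ be the least number of crossing changes that convert $L$ into a homotopically trivial link. It is bounded below by the total linking number
$$\lambda(L)=\sum_{i<j}|\lk(L_i,L_j)|.$$
Davis, Orson and Park~\cite{dop} identified $n_h(L)$ with the least number of intersections between distinct disks in a collection of immersed disks in $B^4$ bounded by $L$. They computed it for $m\le 3$ and bounded $n_h(L)-\lambda(L)$ in terms of $m$. Bosman, Davis, Martin, Otto and Vance~\cite{bdmov} improved this bound to one that is quadratic in $m$, and they determined $n_h$ for every link of four components. They also studied $n_\Delta(L)$, the least number of Delta moves needed to make a link with vanishing linking numbers homotopically trivial.

\vskip.1in

\noindent{\bf Results.}
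These calculations cannot be extended to all links.

\begin{theorem}\label{main}
Let $S$ be a recursively enumerable set of nonnegative integers. There are integers $m$ and $N$, and pure $m$--string braids $\alpha$ and $\beta$, such that for every $t\ge 0$ the closure $L(t)$ of $\beta^t\alpha$ has $\lambda(L(t))=N$, and
$$n_h(L(t))=N \quad\text{if and only if}\quad t\in S.$$
\end{theorem}

Taking $S$ to be nonrecursive gives the following.

\begin{corollary}\label{cor}
There are integers $m$ and $N$ for which no algorithm decides, from a diagram of an $m$--component link $L$, either of the following equivalent conditions:
\begin{enumerate}
\item $n_h(L)\le N$;
\item $L$ is link homotopic to a link of unlinking number at most $N$.
\end{enumerate}
If the number of components is unrestricted, no algorithm computes $n_h$ to within a bounded error.
\end{corollary}

Thus, although link homotopy is decidable, the best lower bound that it provides for the unlinking number is not computable. Theorem~\ref{deltathm} is the corresponding statement for $n_\Delta$. We do not settle whether the unlinking number itself is computable. Our constructions give no control over the number of crossing changes of a component with itself that are needed to reach the unlink.

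The proof runs as follows. String links that become trivial when either of two chosen strings is deleted form an abelian group, which Milnor identified with a truncated tensor algebra. Crossing changes between those two strings correspond to Magnus expansions of group elements, and the quadratic terms of a sum of such expansions are inner products of integer vectors. We then use large linking numbers to discard all the terms that we do not wish to prescribe. What remains is the problem of finding integer vectors with certain inner products given, and this problem encodes arbitrary Diophantine equations.

The use of Hilbert's tenth problem to obtain unsolvable equations in nilpotent groups goes back to Roman'kov~\cite{rom}; see also~\cite{dls}. Manin and Weinberger~\cite{mw} applied it to embedding problems for high-dimensional manifolds. The translation of $n_h$ and $n_\Delta$ into word lengths in the string link group is the approach of~\cite{bdmov}. We include proofs in the form that we need.

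\section{Reduced free groups}\label{secrf}

For a finite set $I$, the {\em reduced free group} $RF(I)$ is generated by elements $x_i$, $i\in I$, subject to the relations that any two conjugates of the same generator commute. Let $R(I)$ be the ring of integer polynomials in noncommuting variables $X_i$, $i\in I$, modulo the monomials in which some variable is repeated. It is a free abelian group on the finitely many remaining monomials.

The two-sided ideal generated by any one $X_i$ has square zero. Hence $x_i\mapsto 1+X_i$ defines a homomorphism $E$ from $RF(I)$ to the units of $R(I)$, the {\em Magnus expansion}. Its image spans $R(I)$, and
\begin{equation}\label{power}
E(x_i^n)=1+nX_i \qquad\text{for all } n\in\zz.
\end{equation}

Let $N_j\subset RF(I)$ be the normal closure of $x_j$. It is abelian, and $RF(I)=N_j\rtimes RF(I\setminus\{j\})$. In particular, every conjugate of $x_j$ has the form $gx_jg^{-1}$ with $g\in RF(I\setminus\{j\})$. The next lemma is due to Milnor~\cite{milnor}.

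\begin{lemma}\label{module}
There is an isomorphism of abelian groups $\phi\co N_j\to R(I\setminus\{j\})$ satisfying $\phi(gx_jg^{-1})=E(g)$ for all $g\in RF(I\setminus\{j\})$.
\end{lemma}

\begin{proof}
For $y\in N_j$, the element $E(y)-1$ lies in the ideal generated by $X_j$, so $y\mapsto E(y)-1$ is additive. Define $\phi(y)$ by requiring $\phi(y)X_j$ to be the sum of those terms of $E(y)$ that end in $X_j$. Since $E(gx_jg^{-1})=1+E(g)X_jE(g)^{-1}$, the stated formula holds.

To construct the inverse, let $X_k$ act on $N_j$ by $y\mapsto x_kyx_k^{-1}y^{-1}$, for $k\ne j$. The image of this endomorphism lies in the normal subgroup $N_j\cap N_k$. All the variables preserve that subgroup, and $X_k$ annihilates it because $N_k$ is abelian. Thus $N_j$ is a module over $R(I\setminus\{j\})$, on which $E(g)$ acts as conjugation by $g$. The map $p\mapsto p\cdot x_j$ sends $E(g)$ to $gx_jg^{-1}$, and so it is inverse to $\phi$.
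\end{proof}

We will need the terms of low degree in a Magnus expansion.

\begin{lemma}\label{lowterms}
Let $g\in RF(I)$, and let $e_a$ be the exponent sum of $x_a$ in $g$. The coefficient of $X_a$ in $E(g)$ is $e_a$. For $a\neq b$, the coefficients of $X_aX_b$ and $X_bX_a$ add up to $e_ae_b$.
\end{lemma}

\begin{proof}
When the variables are made to commute, $E(g)$ becomes $\prod_a(1+e_aX_a)$.
\end{proof}

\section{String links and crossing changes}\label{secstring}

Let $I=\{1,\dots,m\}$, and let $\HH$ be the group of $m$--string links up to link homotopy. Write $\hat T$ for the closure of a string link $T$, and $d_i$ for the homomorphism that deletes the $i$th string. We use the following results of Habegger and Lin~\cite{hl}.

\begin{theorem}\label{hlthm}
\begin{enumerate}
\item Every element of $\HH$ is represented by a pure braid.
\item There is an isomorphism $\ker d_i\cong RF(I\setminus\{i\})$. If all strings but the $i$th are straight, it is given by the homotopy class of the $i$th string in the complement of the others, with $x_j$ a positive meridian of the $j$th string.
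\item A string link is trivial in $\HH$ if and only if its closure is homotopically trivial. \qed
\end{enumerate}
\end{theorem}

For $i<j$, set $H_{ij}=\ker d_i\cap\ker d_j$. This is a normal subgroup of $\HH$, and it corresponds to $N_j$ under the isomorphism in (2). Lemma~\ref{module} therefore gives an isomorphism
$$\phi_{ij}\co H_{ij}\to R(I\setminus\{i,j\}).$$
Deleting the $k$th string, for $k\ne i,j$, corresponds to setting $X_k=0$.

The linking numbers are homomorphisms $\lk_{ij}\co\HH\to\zz$. On $H_{ij}$, the number $\lk_{ij}$ is the constant term of $\phi_{ij}$, and all other linking numbers vanish.

\begin{definition}
A {\em clasp of type $(i,j)$} is an element $C\in H_{ij}$ such that $\phi_{ij}(C)=E(g)$ for some $g\in RF(I\setminus\{i,j\})$.
\end{definition}

We regard a crossing change as a finger move along a framed arc whose endpoints lie on the link. By general position, a sequence of crossing changes can be performed simultaneously along disjoint arcs. Such arcs can also be carried through a link homotopy, since the self-crossings of the homotopy can be taken to occur away from them. In particular, $n_h$ is a link homotopy invariant.

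\begin{lemma}\label{oneclasp}
If $T'$ is obtained from $T$ by a crossing change between strings $i<j$, then $T^{-1}T'\in\HH$ is a clasp of type $(i,j)$ or the inverse of one. Conversely, each clasp and each inverse of a clasp is obtained from the trivial string link by one crossing change.
\end{lemma}

\begin{proof}
Suppose first that $T$ is the trivial string link. The crossing change pushes a finger of the $i$th string along an arc and across the $j$th string, leaving all strings but the $i$th straight. The $i$th string then represents a conjugate of $x_j^{\pm1}$, and every such conjugate arises from some arc. By Lemma~\ref{module}, these are exactly the clasps of type $(i,j)$ and their inverses.

In general, stack a representative of $T^{-1}$ with $T$, and carry the arc through a link homotopy from this product to the trivial string link. This reduces the claim to the first case.
\end{proof}

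\begin{prop}\label{length}
For a string link $T$, the number $n_h(\hat T)$ is the least $n$ for which $T$ is a product in $\HH$ of $n$ factors, each a clasp or the inverse of a clasp.
\end{prop}

\begin{proof}
Given such a product, multiply $T$ on the right by the inverses of the factors, in reverse order. By Lemma~\ref{oneclasp}, each step is a crossing change. The final string link is trivial in $\HH$, so $n_h(\hat T)\le n$.

Now suppose that finger moves along $n$ disjoint arcs make $\hat T$ homotopically trivial. Let $D$ be the disk along which the ends of $T$ were joined. It meets each component once, and cutting along it recovers $T$. We may assume that the arcs are transverse to $D$, with endpoints off $D$.

Any intersection of an arc with $D$ can be removed by pushing the arc along a path in $D$ and over $\partial D$, where the path avoids the link and the other intersection points. This is an isotopy of the arcs in the complement of the link, so it does not alter the result of the finger moves. The crossing changes now take place in $T$. They produce a string link with homotopically trivial closure, which is trivial in $\HH$ by Theorem~\ref{hlthm}(3). Crossing changes of a string with itself have no effect in $\HH$. Lemma~\ref{oneclasp} thus expresses $T$ as a product of at most $n$ clasps and inverses of clasps.
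\end{proof}

Since each clasp has exactly one nonzero linking number, equal to $1$, we obtain a description of the case of equality in the linking number bound.

\begin{corollary}\label{tight}
Suppose that all linking numbers of $T$ are nonnegative. Then $n_h(\hat T)=\lambda(\hat T)$ if and only if $T$ is a product of clasps, with no inverses. Any such product contains exactly $\lk_{ij}(T)$ clasps of type $(i,j)$. \qed
\end{corollary}

\section{Example: four components}\label{secexample}

Let $m=4$ and $T=\phi_{12}^{-1}(2+tX_3X_4)$. The only nonzero linking number is $\lk_{12}=2$. By Corollary~\ref{tight}, $n_h(\hat T)=2$ precisely when
$$E(g_1)+E(g_2)=2+tX_3X_4$$
has a solution.

Suppose that $x_3$ and $x_4$ have exponent sums $y$ and $z$ in $g_1$. Lemma~\ref{lowterms} shows that their exponent sums in $g_2$ are $-y$ and $-z$, and then that $t=2yz$. Conversely, if $t=2yz$, then $g_1=x_3^yx_4^z$ and $g_2=x_3^{-y}x_4^{-z}$ form a solution. Hence $n_h(\hat T)=2$ if and only if $t$ is even. This is a special case of the four-component calculation in~\cite{bdmov}.

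With more strings, the same method leads to one equation for every monomial of $R(I\setminus\{1,2\})$. To encode a given Diophantine problem we must be able to impose some of these equations and omit the rest. The next section provides the means.

\section{Large linking numbers}\label{seclarge}

\begin{lemma}\label{absorb}
For each nonempty finite set $J$ there is an integer $M>0$, depending only on the size of $J$, such that every element of $R(J)$ with constant term $M$ is a sum $E(g_1)+\cdots+E(g_M)$.
\end{lemma}

\begin{proof}
Consider a nonconstant monomial $Y=X_kY'$. Replacing each variable $X_l$ of $Y'$ by $E(x_l)-1$ and expanding gives a finite sum
$$Y'=\sum_{u\in U_Y}\epsilon_uE(u),\qquad \epsilon_u=\pm1.$$
By (\ref{power}), for every integer $n$ we have
\begin{equation}\label{signs}
\sum_{u\in U_Y}E(x_k^{\epsilon_un}u)=\sum_{u\in U_Y}E(u)+nY.
\end{equation}

Set $M=\sum_Y|U_Y|$ and $p_0=\sum_Y\sum_{u\in U_Y}E(u)$. The constant term of $p_0$ is $M$, so any element with constant term $M$ can be written as $p_0+\sum_Yn_YY$. Adding the equations (\ref{signs}) with $n=n_Y$ expresses it as a sum of $M$ Magnus expansions.
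\end{proof}

The number $M$ does not depend on the coefficients $n_Y$, and every summand occurs with a positive sign. In terms of string links this says the following.

\begin{corollary}\label{absorbcor}
For each $m\ge3$ there is an $M>0$ such that every $Z\in H_{ij}$ with $\lk_{ij}(Z)=M$ is a product of $M$ clasps of type $(i,j)$. \qed
\end{corollary}

\section{Links associated to inner product problems}\label{seclinks}

\begin{definition}
An {\em inner product problem of rank $r$}, where $r>0$, consists of a finite bipartite graph $\Gamma$, an integer $c_a$ for each vertex $a$, and an integer $c_{ab}$ for each edge $ab$. A {\em solution} is a choice of vectors $w_a\in\zz^r$ such that
$$\one\cdot w_a=c_a \ \text{ for each vertex } a,\qquad w_a\cdot w_b=c_{ab}\ \text{ for each edge } ab.$$
Here $\one=(1,\dots,1)$.
\end{definition}

Given such a problem, label the vertices of $\Gamma$ by $A=\{3,\dots,m\}$. Let $\mathcal N$ be the set of pairs $a<b$ in $A$ that are not joined by an edge, and let $M$ be as in Corollary~\ref{absorbcor}. Define $p\in R(A)$ and $T\in\HH$ by
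\begin{equation}\label{defp}
p=r+\sum_{a}c_aX_a+\sum_{\substack{a<b\\ ab\text{ an edge}}}c_{ab}X_aX_b,
\end{equation}
\begin{equation}\label{defT}
T=\phi_{12}^{-1}(p)\prod_{(a,b)\in\mathcal N}\phi_{ab}^{-1}(M),
\end{equation}
with the product taken in any fixed order. Then $\lk_{12}(T)=r$, and $\lk_{ab}(T)=M$ for $(a,b)\in\mathcal N$. All other linking numbers are zero, so $\lambda(\hat T)=r+M|\mathcal N|$.

\begin{theorem}\label{criterion}
The equality $n_h(\hat T)=\lambda(\hat T)$ holds if and only if the inner product problem has a solution.
\end{theorem}

\begin{proof}
Suppose that equality holds. By Corollary~\ref{tight}, $T$ is a product of $r$ clasps of type $(1,2)$ and of clasps whose types lie in $\mathcal N$. Let the clasps of type $(1,2)$ correspond to $E(g_1),\dots,E(g_r)$.

Let $B\subset A$ consist of one vertex, or of the two ends of an edge, and delete the strings in $A\setminus B$. No pair in $\mathcal N$ is contained in $B$, so this kills $H_{ab}$ for every $(a,b)\in\mathcal N$. Comparing the product of clasps with (\ref{defT}), we find that
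\begin{equation}\label{agree}
E(g_1)+\cdots+E(g_r) \ \text{ and }\ p\ \text{ have the same image in } R(B).
\end{equation}
Let $w_a\in\zz^r$ be the vector whose $s$th entry is the exponent sum of $x_a$ in $g_s$. Lemma~\ref{lowterms} and (\ref{agree}) give $\one\cdot w_a=c_a$ for each vertex and $w_a\cdot w_b=c_{ab}$ for each edge.

Conversely, let $w_a=(w_{a,1},\dots,w_{a,r})$ be a solution, and set
$$g_s=x_3^{w_{3,s}}x_4^{w_{4,s}}\cdots x_m^{w_{m,s}},\qquad q=p-\sum_{s=1}^rE(g_s).$$
By (\ref{power}), only monomials with increasing indices occur in $q$. Its constant and linear terms vanish, as does the coefficient of $X_aX_b$ for each edge $ab$. Since $\Gamma$ has no triangles, every monomial $Y$ occurring in $q$ contains two variables $X_a$ and $X_b$ with $(a,b)\in\mathcal N$. The string link $\phi_{12}^{-1}(Y)$ then becomes trivial when either string $a$ or string $b$ is deleted; that is, it lies in $H_{ab}$.

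Let $C_s=\phi_{12}^{-1}(E(g_s))$. We have shown that $T=C_1\cdots C_rZ$, where $Z$ lies in the subgroup generated by the $H_{ab}$ with $(a,b)\in\mathcal N$. These subgroups are normal, so we may write
$$Z=\prod_{(a,b)\in\mathcal N}Z_{ab},\qquad Z_{ab}\in H_{ab}.$$
The only factor that contributes to $\lk_{ab}(T)$ is $Z_{ab}$, and hence $\lk_{ab}(Z_{ab})=M$. By Corollary~\ref{absorbcor}, each $Z_{ab}$ is a product of clasps. So is $T$, and Corollary~\ref{tight} completes the proof.
\end{proof}

\section{Diophantine equations}\label{secdio}

The negative solution of Hilbert's tenth problem rests on the following theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{davis, mat}.

\begin{theorem}\label{dprm}
For every recursively enumerable set $S$ of nonnegative integers there is a polynomial $P\in\zz[t,y_1,\dots,y_k]$ such that an integer $t\geq 0$ lies in $S$ if and only if $P(t,y_1,\dots,y_k)=0$ has a solution in integers. \qed
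\end{theorem}

We convert such an equation into an inner product problem using von Staudt's constructions of sums and products from incidences of points and lines.

\begin{prop}\label{encode}
For every recursively enumerable set $S$ of nonnegative integers there are inner product problems $\mathcal P(t)$ of rank $5$, for $t\ge0$, such that $\mathcal P(t)$ has a solution if and only if $t\in S$. One edge carries the value $t$, and the graph and all other values are independent of $t$.
\end{prop}

\begin{proof}
Introduce a new unknown for each constant and each intermediate result in the evaluation of $P$. This replaces $P=0$ by an equivalent finite system of equations of the forms
$$x=c,\qquad z=x+y,\qquad z=xy,$$
where $x,y,z$ denote unknowns and $c$ is an integer. We may arrange that each unknown occurs in at most one equation of the first form, and that $t$ appears only once, as the constant in such an equation.

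We first rewrite this system in terms of two finite sets $U$ and $V$ of unknown vectors in $\zz^3$. The only conditions allowed are that certain coordinates have prescribed values and that certain pairs $u\in U$, $v\in V$ are orthogonal. An asterisk marks a coordinate that is not prescribed. Begin by placing $\delta=(1,-1,0)$ in $V$.

\begin{itemize}
\item For each unknown $x$, place $v_x=(-1,0,*)$ and $h_x=(0,-1,*)$ in $V$. Place in $U$ a vector $(*,*,1)$ orthogonal to $v_x$, $h_x$ and $\delta$. Such a vector exists exactly when $v_x$ and $h_x$ have the same third coordinate, which we take as the value of $x$. A vector $(u_1,u_2,1)$ is then orthogonal to $v_x$ when $u_1=x$, and to $h_x$ when $u_2=x$.

\item For an equation $x=c$, prescribe the third coordinate of $v_x$ to be $c$.

\item For an equation $z=x+y$, place $\ell=(1,-1,*)$ in $V$. Place in $U$ a vector $(0,*,1)$ orthogonal to $h_y$ and $\ell$, and a vector $(*,*,1)$ orthogonal to $v_x$, $h_z$ and $\ell$. These vectors must be $(0,y,1)$ and $(x,z,1)$. The conditions on $\ell$ say that $\ell=(1,-1,y)$ and $z=x+y$.

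\item For an equation $z=xy$, place $\ell=(*,-1,0)$ in $V$. Place in $U$ a vector $(1,*,1)$ orthogonal to $h_y$ and $\ell$, and a vector $(*,*,1)$ orthogonal to $v_x$, $h_z$ and $\ell$. These vectors must be $(1,y,1)$ and $(x,z,1)$. The conditions on $\ell$ say that $\ell=(y,-1,0)$ and $z=xy$.
\end{itemize}
Integer vectors satisfying all these conditions exist if and only if $t\in S$.

Now let $\Gamma$ have the two classes of vertices $U\cup\{e_1,\dots,e_5\}$ and $V\cup\{f_1,\dots,f_5\}$. Assign the value $1$ to the vertices $e_j$ and $f_j$, and the value $0$ to all other vertices. The edges and their values are as follows.
\begin{itemize}
\item Join each $e_i$ to each $f_j$, with value $1$ if $i=j$ and $0$ otherwise.
\item Join each $u\in U$ to $f_4$, and each $v\in V$ to $e_5$, with value $0$.
\item If the $j$th coordinate of $u\in U$ is prescribed, join $u$ to $f_j$ with that value. If the $j$th coordinate of $v\in V$ is prescribed, join $v$ to $e_j$ with that value.
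\item If $u$ and $v$ are required to be orthogonal, join them with value $0$.
\end{itemize}
This defines $\mathcal P(t)$.

Given vectors in $\zz^3$ satisfying the earlier conditions, let $w_{e_j}=w_{f_j}$ be the $j$th standard basis vector of $\zz^5$, and set
$$w_u=(u_1,u_2,u_3,0,-u_1-u_2-u_3),\qquad w_v=(v_1,v_2,v_3,-v_1-v_2-v_3,0).$$
This is a solution of $\mathcal P(t)$.

Conversely, in any solution of $\mathcal P(t)$ the vectors $w_{e_j}$ and $w_{f_j}$ form dual bases of $\qq^5$. Therefore
$$w_u\cdot w_v=\sum_{j=1}^5(w_u\cdot w_{f_j})(w_{e_j}\cdot w_v),$$
and the terms with $j=4$ and $j=5$ vanish. The integers $u_j=w_u\cdot w_{f_j}$ and $v_j=w_{e_j}\cdot w_v$, for $j=1,2,3$, thus define vectors in $\zz^3$ that satisfy the earlier conditions.
\end{proof}

\section{Unsolvability of the crossing change problem}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply the construction of Section~\ref{seclinks} to the problems $\mathcal P(t)$ of Proposition~\ref{encode}, obtaining string links $T(t)$. The numbers $m$ and $N=5+M|\mathcal N|$ do not depend on $t$.

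Let $ab$, with $a<b$, be the edge that carries the value $t$. Choose pure braids $\alpha$ and $\beta$ representing $T(0)$ and $\phi_{12}^{-1}(X_aX_b)$. By (\ref{defp}) and (\ref{defT}), the braid $\beta^t\alpha$ represents $T(t)$. Its closure $L(t)$ has total linking number $N$. By Theorem~\ref{criterion}, $n_h(L(t))=N$ exactly when $\mathcal P(t)$ has a solution, that is, when $t\in S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Condition (2) implies (1), since $n_h$ is a link homotopy invariant that is at most the unlinking number. For the converse, write $L$ as the closure of a string link $T$. If (1) holds, Proposition~\ref{length} and Lemma~\ref{oneclasp} show that $T$ is link homotopic to a stack of at most $N$ string links, each one crossing change from the trivial string link. The closure of this stack has unlinking number at most $N$.

Apply Theorem~\ref{main} to a set $S$ that is recursively enumerable but not recursive. A diagram of $L(t)$ can be computed from $t$, and $n_h(L(t))\le N$ if and only if $t\in S$. So no algorithm decides (1).

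Finally, $n_h$ is additive under split unions. Indeed, a split union of homotopically trivial links is homotopically trivial, and crossing changes that trivialize a link also trivialize each sublink. The split union of $k$ copies of $L(t)$ therefore has $n_h=kN$ if $t\in S$, and $n_h\ge kN+k$ otherwise. An algorithm with error at most $C$ would distinguish these cases when $k>2C$.
\end{proof}

\section{Delta moves}

A {\em Delta move}~\cite{matveev, mn} is a band sum with a copy of the Borromean rings, or equivalently a $C_2$--move in the sense of Habiro~\cite{habiro}. It is supported near a {\sf Y}--shaped graph whose three endpoints lie on the link. We use three standard properties.
\begin{itemize}
\item A sequence of Delta moves can be performed simultaneously along disjoint graphs.
\item A Delta move can be achieved by two crossing changes of opposite sign between any two of its three strands.
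\item A Delta move can be achieved by leaving two strands fixed and band summing the third with a commutator of meridians of those two. The meridians are based along the edges of the graph.
\end{itemize}
By the second property, a Delta move preserves linking numbers, and it is a link homotopy unless it involves three distinct components.

\begin{theorem}\label{deltathm}
Let $S$ be a recursively enumerable set of nonnegative integers. There are integers $m$ and $N$, and pure $m$--string braids $\alpha$ and $\beta$ with vanishing linking numbers, such that for $t\ge 0$ the closure of $\beta^t\alpha$ has $n_\Delta=N$ if $t\in S$ and $n_\Delta>N$ otherwise. In particular, $n_\Delta$ is not computable.
\end{theorem}

For $i<j<k$, set $H_{ijk}=H_{ij}\cap\ker d_k$. The map $\phi_{ij}$ identifies this normal subgroup of $\HH$ with the span of the monomials that contain $X_k$. Call an element of $H_{ijk}$ a {\em tripod of type $(i,j,k)$} if its image under $\phi_{ij}$ is
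$$E(g)X_kE(h),\qquad g,h\in RF(I\setminus\{i,j,k\}).$$

Suppose that $T\in\HH$ has vanishing linking numbers. Two-string links are classified up to link homotopy by linking number, by Theorem~\ref{hlthm}(2). Deleting all strings of $T$ except $i$, $j$ and $k$ therefore leaves an element of the form $\phi_{ij}^{-1}(\mu X_k)$. Write $\mu_{ijk}(T)=\mu$; up to sign, this is Milnor's triple linking number. Each $\mu_{ijk}$ is a homomorphism on the subgroup of string links with vanishing linking numbers. On $H_{ijk}$ all the other triple linking numbers vanish, and a tripod of type $(i,j,k)$ has $\mu_{ijk}=1$.

\begin{lemma}\label{deltalength}
If $T$ has vanishing linking numbers, then $n_\Delta(\hat T)$ is the least number of factors in an expression of $T$ as a product of tripods and inverses of tripods.
\end{lemma}

\begin{proof}
Consider a Delta move on strings $i<j<k$ of the trivial string link. It can be made with all strings but the $i$th left straight. The $i$th string then represents a commutator of a conjugate $gx_k^{\pm1}g^{-1}$ with a conjugate $g'x_j^{\pm1}(g')^{-1}$, and all choices of $g$, $g'$ and signs occur.

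As $N_j$ is abelian, we may take $g$ and $g'$ to be free of $x_j$. In terms of the module structure in the proof of Lemma~\ref{module}, the commutator corresponds to $\pm E(g)X_kE(g^{-1}g')$. Occurrences of $x_k$ in $g$ and $g'$ do not affect this product. The elements obtained are thus exactly the tripods of type $(i,j,k)$ and their inverses.

The {\sf Y}--shaped graphs can be carried through link homotopies, and pushed off the disk $D$, just as the arcs were in Section~\ref{secstring}. The proofs of Lemma~\ref{oneclasp} and Proposition~\ref{length} now apply with tripods in place of clasps.
\end{proof}

\begin{lemma}\label{deltaabsorb}
For each $m\ge4$ there is an $M'>0$ such that every $Z\in H_{ijk}$ with $\mu_{ijk}(Z)=M'$ is a product of $M'$ tripods of type $(i,j,k)$.
\end{lemma}

\begin{proof}
Let $Y\neq X_k$ be a monomial containing $X_k$, and choose a second variable $X_l$ in $Y$. Replace each of the remaining variables $X_a$ by $E(x_a)-1$ and expand. This gives $Y=\sum_u\epsilon_uY_u$, where $\epsilon_u=\pm1$ and each $Y_u$ is a product of one factor $X_k$, one factor $X_l$, and some factors $E(x_a)$.

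Let $Y_u(n)$ be the result of replacing $X_l$ in $Y_u$ by $E(x_l^{\epsilon_un})$. It has the form $E(g)X_kE(h)$, and
$$\sum_uY_u(n)=\sum_uY_u(0)+nY.$$
Let $M'$ be the total number of pairs $(Y,u)$. The coefficient of $X_k$ in $\sum_{Y,u}Y_u(0)$ is $M'$. Hence $\phi_{ij}(Z)=\sum_{Y,u}Y_u(n_Y)$ for suitable integers $n_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deltathm}]
Take an inner product problem of rank $r$, now with vertex set $A=\{4,\dots,m\}$. Define $\mathcal N$ and $p\in R(A)$ as in Section~\ref{seclinks}, and set
$$T=\phi_{12}^{-1}(pX_3)\prod_{(a,b)\in\mathcal N}\phi_{1a}^{-1}(M'X_b).$$
The first factor lies in $H_{123}$ and the others lie in the groups $H_{1ab}$. All linking numbers of $T$ vanish. Its nonzero triple linking numbers are $\mu_{123}=r$ and $\mu_{1ab}=M'$ for $(a,b)\in\mathcal N$.

Put $N=r+M'|\mathcal N|$. By Lemma~\ref{deltalength}, $n_\Delta(\hat T)\ge N$, with equality if and only if $T$ is a product of tripods with no inverses. Such a product has $\mu_{ijk}(T)$ factors of type $(i,j,k)$. We claim that one exists if and only if the inner product problem has a solution.

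Given such a product, let its tripods of type $(1,2,3)$ correspond to $E(g_s)X_3E(h_s)$ for $s=1,\dots,r$. Let $B$ consist of one vertex or of the ends of an edge, and delete the strings in $A\setminus B$. This kills $H_{1ab}$ for all $(a,b)\in\mathcal N$, so $\sum_sE(g_s)X_3E(h_s)$ and $pX_3$ have the same image in $R(B\cup\{3\})$. Comparing the monomials that end in $X_3$ gives (\ref{agree}). The exponent sums of the $g_s$ then form a solution, as before.

Given a solution, define $g_s$ and $q$ as in the proof of Theorem~\ref{criterion}, and let $C_s$ be the tripod $\phi_{12}^{-1}(E(g_s)X_3)$. Each monomial $Y$ of $q$ contains $X_a$ and $X_b$ for some $(a,b)\in\mathcal N$, and then $\phi_{12}^{-1}(YX_3)$ lies in $H_{1ab}$. By normality,
$$T=C_1\cdots C_r\prod_{(a,b)\in\mathcal N}Z_{ab},\qquad Z_{ab}\in H_{1ab}.$$
Here $\mu_{1ab}(Z_{ab})=\mu_{1ab}(T)=M'$, so each $Z_{ab}$ is a product of tripods by Lemma~\ref{deltaabsorb}. This proves the claim.

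Apply the claim to the problems $\mathcal P(t)$. Let $\alpha$ be a pure braid representing the string link for $t=0$. Let $\beta$ be one representing $\phi_{12}^{-1}(X_aX_bX_3)$, where $ab$, with $a<b$, is the edge that carries the value $t$. Then $\beta^t\alpha$ represents the string link associated to $\mathcal P(t)$, and the theorem follows.
\end{proof}

\end{document}
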